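\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathrm N}
\newcommand{\ring}{\mathbb Z[\omega]}
\newcommand{\sF}{\mathscr F}
\newcommand{\sA}{\mathscr A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\fp}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varpi}
\newcommand{\phat}{\widehat\phi}
\newcommand{\tg}{\tilde g}
\newcommand{\sums}{\sideset{}{^*}\sum}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator*{\res}{Res}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
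\newtheorem{conjecture}[lem]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\title[One-level density for cubic $L$-functions]{One-level density with support $(-3/2,3/2)$ and non-vanishing for cubic $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the low-lying zeros of the $L$-functions of the cubic residue symbols $\chi_n$ over the Eisenstein field, where $n\equiv1\bmod 9$ is square-free. Under GRH, we prove that their one-level density is the unitary one for all test functions with Fourier support in $(-3/2,3/2)$. David and G\"ulo\u{g}lu had obtained the range $(-13/11,13/11)$. It follows that at least one third of these $L$-functions are non-zero at $s=1/2$, and that the same is true for more than one eighth of the full cubic family, ordered by conductor. The proof rests on an exact formula, which expresses a cubic Gauss sum as a character sum whose length is the square root of the norm of the modulus. We apply it to the product of the prime and the dual variable of Poisson summation.
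\end{abstract}

\maketitle

\section{Introduction}

Let $\sF$ be a family of primitive Hecke characters of a number field. The zeros of $L(s,\chi)$ near $s=1/2$ are spaced at about the reciprocal of the logarithm of the conductor, and the one-level density describes their distribution on this scale as $\chi$ varies in $\sF$. To define it, fix an even Schwartz function $w\ge0$ which is not identically zero. For an even Schwartz function $\phi$ whose Fourier transform $\phat(y)=\int\phi(x)e^{-2\pi ixy}dx$ has compact support, put
\begin{align*}
\sA_\sF(X)&=\sum_{\chi\in\sF}w\Bigl(\frac{\N(\cond\chi)}X\Bigr),\\
\cD(X;\phi,\sF)&=\frac1{\sA_\sF(X)}\sum_{\chi\in\sF}w\Bigl(\frac{\N(\cond\chi)}X\Bigr)\sum_{\gamma}\phi\Bigl(\frac{\gamma\log X}{2\pi}\Bigr),
\end{align*}
where $\frac12+i\gamma$ runs over the non-trivial zeros of $L(s,\chi)$, with multiplicity.

\begin{conjecture}[Katz--Sarnak \cite{KS}]\label{conj}
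If $\sF$ has symmetry type $G$, and $W_G$ is the limiting density of the scaled eigenvalues near $1$ in the corresponding compact groups, then
\[
\lim_{X\to\infty}\cD(X;\phi,\sF)=\int_{-\infty}^\infty\phi(x)W_G(x)\,dx .
\]
\end{conjecture}

Progress on this conjecture is measured by the size of the support allowed for $\phat$. For quadratic characters, \"Ozl\"uk and Snyder \cite{OS} reached $(-2,2)$ under the Generalized Riemann Hypothesis (GRH). Families of cubic characters are expected to be unitary, so that $W_G=1$. Over $\Q$ this was confirmed under GRH in the range $(-1,1)$ by Cho and Park \cite{CP} and by Meisner \cite{Mei}; see \cite{GZ} for unconditional results in smaller ranges.

The present paper concerns the Eisenstein field $K=\Q(\omega)$, $\omega=e^{2\pi i/3}$. Write $\chi_n=(\frac{\cdot}{n})_3$ for the cubic residue symbol. The full cubic family and its thin subfamily are
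\begin{align*}
\sF_3&=\{\chi_{ab^2}:\ a,b\equiv1\bmod3,\ ab\ne1\text{ square-free},\ ab^2\equiv1\bmod9\},\\
\sF_3'&=\{\chi_n:\ n\ne1\text{ square-free},\ n\equiv1\bmod9\},
\end{align*}
where $a,b,n\in\ring$. David and G\"ulo\u{g}lu \cite{DG} were the first to go beyond $(-1,1)$ for a cubic family. Under GRH they proved Conjecture \ref{conj} for $\sF_3'$ in the range $(-\frac{13}{11},\frac{13}{11})$, and deduced that $L(\frac12,\chi)\ne0$ for at least $2/13$ of the family. Lin and Wong \cite{LW} have given a twisted version of their estimates. Over function fields, the one-level density gives the proportion $1/6$, by work of David, Florea and Lal\'{\i}n \cite{DFL}. With mollified moments, David, de Faveri, Dunn and Stucky \cite{DFDS} obtained the proportion $1/7$ for $\sF_3'$ unconditionally, and characters of every order $r\ge3$ are treated in \cite{DIPP}. For $\sF_3$ ordered by conductor, G\"ulo\u{g}lu and Yesilyurt \cite{GY} obtained under GRH a positive proportion, of size about $\exp(-e^{101})$.

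The difficulty in enlarging the support comes from the sums of cubic Gauss sums over primes which Poisson summation produces. In \cite{DG} each of these sums is bounded separately, by Vaughan's identity and the cubic large sieve, following \cite{HBP,HB}. Such bounds cannot in general go below $Y^{5/6}$ for primes of norm about $Y$. This is the true size of the untwisted sum, as was shown by Dunn and Radziwi\l\l\ \cite{DR} under GRH, and unconditionally in the preprint \cite{OAI}. The cubic large sieve itself cannot be improved either \cite{DR,FDH}. We estimate the Gauss sums by a different route, on average over the twist and with no decomposition of the primes.

\subsection{Statement of the results}

Throughout, GRH means the Riemann hypothesis for the $L$-functions of the Hecke characters $\xi$ of $K$ with $\xi^3=1$, including $\zeta_K$. (The statement in \cite{DG} names only the characters in $\sF_3'$, although the proof there also applies GRH to cubic characters outside that family.) Our main result is the following.

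\begin{thm}\label{thm-main}
Assume GRH, and let $\phi$ be an even Schwartz function such that the support of $\phat$ lies in $(-\frac32,\frac32)$. Then
\[
\lim_{X\to\infty}\cD(X;\phi,\sF_3')=\int_{-\infty}^\infty\phi(x)\,dx=\phat(0).
\]
\end{thm}

The proof also gives the lower order terms, with an error $O(X^{v/3-1/2+\eps})$ when the support lies in $[-v,v]$; see \eqref{lower-order}. We obtain two consequences for central values.

\begin{cor}\label{cor-thin}
Assume GRH. As $X\to\infty$, we have $L(\frac12,\chi)\ne0$ for a proportion at least $\frac13-o(1)$ of the characters $\chi\in\sF_3'$ with $\N(\cond\chi)\le X$.
\end{cor}

\begin{cor}\label{cor-full}
Assume GRH. As $X\to\infty$, we have $L(\frac12,\chi)\ne0$ for a proportion at least
\[
\tfrac23-\tfrac43\log\tfrac32-o(1)=0.1260\ldots-o(1)
\]
of the characters $\chi\in\sF_3$ with $\N(\cond\chi)\le X$.
\end{cor}

All three statements follow from one estimate for a double character sum. We call $c\in\ring$ \emph{primary} if $c\equiv1\bmod3$, and the letter $\vp$ always denotes a primary prime. For square-free primary $b$, let
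\[
\sF(b)=\{a\in\ring:\ a\equiv b\bmod9,\ ab\ne1\text{ square-free}\}.
\]
Since $b^3\equiv1\bmod9$, the family $\sF_3$ consists of the $\chi_{ab^2}$ with $a\in\sF(b)$, and $\sF_3'$ is the part with $b=1$. Let $\cW$ be the set of $C^1$ functions $W:\R\to\C$ supported in $[1,2]$ with $|W|,|W'|\le1$.

\begin{thm}\label{thm-sum}
Assume GRH. For $X,Y\ge1$, $W\in\cW$, square-free primary $b$ and $\eps>0$,
\[
\sum_{a\in\sF(b)}w\Bigl(\frac{\N a}X\Bigr)\sum_{\vp}\chi_{ab^2}(\vp)W\Bigl(\frac{\N\vp}Y\Bigr)\log\N\vp\ \ll_{\eps,w}\ X^{1/2}Y^{5/6}(XY\N b)^\eps .
\]
\end{thm}

A direct application of GRH to the inner sum gives essentially $XY^{1/2}$. Theorem \ref{thm-sum} saves a power over this as long as $Y\le X^{3/2-\delta}$ with $\delta>0$ fixed.

Here is the idea of the proof. Let $\tg(c)$ be the normalized cubic Gauss sum. As in \cite{DG}, Poisson summation leads to sums like
\begin{equation}\label{sketch}
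\sum_{\N k\le R}\ \sum_{\N\vp\asymp Y}\tg(\vp)\overline{\chi_\vp(k)}\log\N\vp,\qquad R=Y/X,
\end{equation}
and one needs a bound smaller than $Y$. For square-free $k$ prime to $\vp$ we have $\tg(\vp)\overline{\chi_\vp(k)}=\overline{\tg(k)}\,\tg(\vp k)$. By a theorem of Patterson \cite{Pat}, $\overline{\tg(\vp k)}$ is a constant multiple of a residue of a completed Dirichlet series of conductor $\N(\vp k)$. The functional equation of this series turns the residue into a sum over a new variable $h$, of length about $(YR)^{1/2}$. In that sum $\vp$ and $k$ interact with $h$, but no longer with each other. We can therefore use GRH in $\vp$ and the cubic large sieve in $k$ at the same time. For $R\le Y^{1/3}$ this evaluates \eqref{sketch} with an error of about $(YR)^{3/4}$, which is below $Y$ when $Y<X^{3/2}$. A main term remains, and can be larger than $Y$. It cancels against the contribution of the cubes, and we prove this by a scaling argument.

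The device of computing such a residue from the functional equation is not new. It was used by Eckhardt and Patterson \cite{EP} and by Br\"oker and Hoffstein \cite{BH} to calculate numerically the unknown coefficients of the biquadratic and sextic theta functions. We use it in the cubic case, where the coefficient is known and the formula itself is what we need.

We do not reach the range $(-2,2)$ known for quadratic characters, and Conjecture \ref{conj} remains open for $\sF_3'$. Our argument trades about $X$ characters for about $(YR)^{1/2}=Y/X^{1/2}$ others, and so it gains nothing once $Y\ge X^{3/2}$.

\subsection{Structure of the paper}

Section \ref{sec-prelim} contains the background on cubic characters and Gauss sums. In Section \ref{sec-main} we state a mean value estimate for Gauss sums at primes, Theorem \ref{thm-GS}, and deduce Theorems \ref{thm-sum} and \ref{thm-main} from it. Theorem \ref{thm-GS} is proved in Section \ref{sec-GS}, using the short formula for Gauss sums which is established in Section \ref{sec-formula}. The two corollaries are proved in Section \ref{sec-nonvanishing}.

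\section{Cubic characters, their $L$-functions and Gauss sums}\label{sec-prelim}

We write $\lambda=\sqrt{-3}$, $\N z=|z|^2$ and $\check e(z)=e^{2\pi i(z+\bar z)}$. A starred sum runs over square-free primary elements, and $\mu$ is the M\"obius function of $\ring$. The number $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $\eps$, $w$ and $\phi$, and on nothing else unless this is indicated.

\subsection{Cubic characters}

Each non-zero element of $\ring$ is uniquely of the form $\pm\omega^i\lambda^jc$ with $0\le i\le2$, $j\ge0$ and $c$ primary. Cubic reciprocity says that $\chi_c(d)=\chi_d(c)$ for primary $c$ and $d$. Put
\[
\cU=\{\omega^i\lambda^j:\ 0\le i,j\le2\}.
\]
By the supplementary laws, the nine maps $c\mapsto\chi_c(\eta)$, $\eta\in\cU$, are exactly the characters of the group of primary residue classes modulo $9$. (See \cite[Chapter 9]{IR} for these facts.) For $a\in\sF(b)$, the symbol $\chi_{ab^2}$ is a primitive Hecke character of conductor $(ab)$, and it takes the value $1$ at $\lambda$.

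For $m\ne0$, let $\delta(m)=1$ if $m$ is a cube in $\ring$, and $\delta(m)=0$ otherwise. There is exactly one pair $(\eta_m,h_m)$ such that
\begin{equation}\label{def-hm}
\eta_m\in\cU,\qquad h_m\text{ is primary and cube-free},\qquad \delta(\eta_mh_mm)=1,
\end{equation}
and $\eta_m=1$ if $m$ is primary. The map $c\mapsto\chi_c(m)$ on primary elements defines a Hecke character $\xi_m$ modulo $9m$ with $\xi_m^3=1$, which is principal if and only if $\delta(m)=1$. Hence GRH gives, for $y\ge1$,
\begin{equation}\label{PNT}
\Delta(y,m):=\sum_{\N\vp\le y}\chi_\vp(m)\log\N\vp-\delta(m)y\ll y^{1/2}\log^2(2y\N m);
\end{equation}
see \cite[Theorem 5.15]{IK}. We also need the cubic large sieve.

\begin{lem}[Heath-Brown {\cite[Theorem 2]{HB}}]\label{lem-LS}
For $R,Z\ge1$ and any complex numbers $\beta_c$,
\[
\sums_{\N k\le R}\Bigl|\ \sums_{\N c\le Z}\beta_c\chi_c(k)\Bigr|^2\ll(RZ)^\eps\bigl(R+Z+(RZ)^{2/3}\bigr)\sums_{\N c\le Z}|\beta_c|^2 .
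\]
\end{lem}

\subsection{The explicit formula and averages over the family}

The following is the standard explicit formula; see \cite[Section 2.2]{DG} or \cite[Theorem 5.12]{IK}.

\begin{lem}\label{lem-EF}
Let $\chi\in\sF_3$ and $X\ge2$. Then
\begin{multline*}
(\log X)\sum_\gamma\phi\Bigl(\frac{\gamma\log X}{2\pi}\Bigr)=\phat(0)\log\frac{3\N(\cond\chi)}{4\pi^2}+I(X)\\
-2\sum_{\fp}\sum_{j\ge1}\re\bigl(\chi(\fp)^j\bigr)\frac{\log\N\fp}{(\N\fp)^{j/2}}\,\phat\Bigl(\frac{j\log\N\fp}{\log X}\Bigr),
\end{multline*}
where $\fp$ runs over the prime ideals of $\ring$ and
\[
I(X)=2\int_{-\infty}^\infty\phi(x)\frac{\Gamma'}{\Gamma}\Bigl(\frac12+\frac{2\pi ix}{\log X}\Bigr)dx\ll1 .
\]
\end{lem}

For primary $q$, put $\nu(q)=\prod_{\vp\mid q}(1+1/\N\vp)^{-1}$. Then $\nu(q)\gg1/\log\log(16\N q)$.

\begin{lem}\label{lem-count}
Assume GRH. Let $b$ and $q$ be primary, with $b$ square-free, and let $X\ge1$. Then, with $C=\pi/(36\sqrt3\,\zeta_K(2))$,
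\[
\sum_{a\in\sF(b)}\chi_a(q)w\Bigl(\frac{\N a}X\Bigr)=\delta(q)\,C\,\nu(bq)X\int_0^\infty w(x)\,dx+O\bigl(X^{1/2}(X\N(bq))^\eps\bigr).
\]
\end{lem}

\begin{proof}
Including the pair $a=b=1$ costs $O(1)$. We detect the congruence $a\equiv b\bmod9$ by $\frac19\sum_{\eta\in\cU}\overline{\chi_b(\eta)}\chi_a(\eta)$. With $\xi=\xi_{\eta q}$, we have
\[
\sums_{(a,b)=1}\frac{\chi_a(\eta q)}{(\N a)^s}=\frac{L(s,\xi)}{L(2s,\xi^2)}\prod_{\vp\mid b}\Bigl(1+\frac{\xi(\vp)}{(\N\vp)^s}\Bigr)^{-1},
\]
where the $L$-functions have no Euler factors at primes dividing $3q$. In $\re s>\frac12$ there is a pole only if $\eta=1$ and $\delta(q)=1$. It is then at $s=1$, and its residue is $9C\nu(bq)$, because $\zeta_K$ has residue $\pi/(3\sqrt3)$. On $\re s=\frac12+\eps$ the function is $O((|s|\N(bq))^\eps)$, by the Lindel\"of bound which follows from GRH. Mellin inversion and a shift of the contour to this line give the result.
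\end{proof}

\subsection{Cubic Gauss sums and Poisson summation}

For primary $c$ and any $r\in\ring$, let
\[
g(r,c)=\sum_{x\bmod c}\chi_c(x)\,\check e\Bigl(\frac{rx}c\Bigr),\qquad \tg(c)=\frac{g(1,c)}{(\N c)^{1/2}} .
\]
The properties below are classical; see \cite{HBP} or \cite[Section 2.3]{DG}.

\begin{lem}\label{lem-Gauss}
Let $c,d,k$ be primary and $r,t\in\ring$.
\begin{enumerate}
\item[(a)] If $(t,c)=1$, then $g(rt,c)=\overline{\chi_c(t)}\,g(r,c)$.
\item[(b)] If $(c,d)=1$, then $g(r,cd)=\overline{\chi_c(d)}\,g(r,c)g(r,d)$.
\item[(c)] If $c$ is square-free, then $|\tg(c)|=1$ and $g(r,c)=\overline{\chi_c(r)}\,g(1,c)$.
\item[(d)] If $k$ is square-free and $j\ge1$, then $|g(k,\vp^j)|=(\N\vp)^{j-1/2}$ when $\vp^{j-1}$ is the exact power of $\vp$ dividing $k$, and $g(k,\vp^j)=0$ otherwise.
\end{enumerate}
\end{lem}

Let $k$ and $h$ be primary, with $k$ square-free. By (b) and (d), $g(k,h)$ vanishes unless
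\begin{equation}\label{support}
h=ce^2,\qquad c,e\text{ square-free and primary},\qquad e\mid k,\qquad (c,k)=1 .
\end{equation}
In that case $h$ is cube-free, $c$ and $e$ are determined by $h$, and
\begin{equation}\label{size}
|g(k,h)|=(\N h)^{1/2}(\N e)^{1/2}.
\end{equation}

For $t\ge0$ define
\[
\tilde w(t)=\frac2{81\sqrt3}\int_\C w(|z|^2)\,\check e\bigl(-z\sqrt{t/243}\bigr)\,d^2z,
\]
where $d^2z$ is Lebesgue measure. As $w(|z|^2)$ is a Schwartz function on $\C$, we have
\begin{equation}\label{wtilde}
|\tilde w(t)|+|t\tilde w'(t)|\ll_A(1+t)^{-A}\qquad(t>0,\ A\ge0).
\end{equation}

\begin{lem}\label{lem-Poisson}
Let $n_0$ be primary. There are numbers $c_\eta(\ell)$ of modulus at most $1$, depending only on $\eta\in\cU$, $\ell\in\ring$ and $n_0$, such that for all $M>0$ and all $\vp$,
\[
\sum_{n\equiv n_0\bmod9}\chi_\vp(n)w\Bigl(\frac{\N n}M\Bigr)=\frac{M\tg(\vp)}{(\N\vp)^{1/2}}\sum_{\ell\ne0}\sum_{\eta\in\cU}c_\eta(\ell)\chi_\vp(\eta)\overline{\chi_\vp(\ell)}\,\tilde w\Bigl(\frac{M\N\ell}{\N\vp}\Bigr).
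\]
\end{lem}

\begin{proof}
The lattice $\ring$ has covolume $\sqrt3/2$, and its dual for the pairing $\check e(xy)$ is $\lambda^{-1}\ring$. By Poisson summation in each class modulo $9\vp$, the left side equals
\[
\frac M{\N\vp}\sum_{\ell\in\ring}\tilde w\Bigl(\frac{M\N\ell}{\N\vp}\Bigr)\sum_{\substack{x\bmod9\vp\\ x\equiv n_0\bmod9}}\chi_\vp(x)\,\check e\Bigl(\frac{\ell x}{9\lambda\vp}\Bigr).
\]
Since $\vp^3\equiv1\bmod9$, we may take $x=9\lambda x_1+n_0\vp^3$ with $x_1$ running modulo $\vp$. The inner sum is then
\[
\check e\Bigl(\frac{\ell n_0\vp^2}{9\lambda}\Bigr)\chi_\vp(9\lambda)\cdot g(\ell,\vp).
\]
The factor in front of $g(\ell,\vp)$ has modulus $1$ and depends on $\vp$ only modulo $9$. It can therefore be written as $\sum_\eta c_\eta(\ell)\chi_\vp(\eta)$ with $|c_\eta(\ell)|\le1$. Now apply Lemma \ref{lem-Gauss}(c), which also shows that the term $\ell=0$ vanishes.
\end{proof}

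\section{Proofs of Theorems \ref{thm-main} and \ref{thm-sum}}\label{sec-main}

We assume GRH throughout this section. For square-free primary $k$ and non-zero $m\in\ring$, define
\[
H(Y;k,m,W)=\sum_\vp\tg(\vp)\overline{\chi_\vp(k)}\chi_\vp(m)W\Bigl(\frac{\N\vp}Y\Bigr)\log\N\vp .
\]

\begin{thm}\label{thm-GS}
Assume GRH. There are numbers $\rho(k,m)\ll1$, depending only on $k$ and $m$, with the following property. If $1\le R\le Y^{1/2}$, $m\ne0$, and a function $W_k\in\cW$ is given for each $k$, then
\begin{multline*}
\sums_{\N k\le R}\Bigl|H(Y;k,m,W_k)-\rho(k,m)Y^{5/6}\int_1^2W_k(x)x^{-1/6}dx\Bigr|\\
\ll(Y\N m)^\eps\bigl((YR)^{3/4}+Y^{2/3}R\bigr).
\end{multline*}
\end{thm}

The proof is postponed to Section \ref{sec-GS}.

\subsection{Sums without the square-free condition}

Fix $W\in\cW$ and primary elements $m$ and $n_0$. For $M>0$ and $Y\ge1$, put
\[
B(M,Y)=\sum_{\substack{n\equiv n_0\bmod9\\ \delta(mn)=0}}w\Bigl(\frac{\N n}M\Bigr)\sum_\vp\chi_\vp(mn)W\Bigl(\frac{\N\vp}Y\Bigr)\log\N\vp ,
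\]
and write $\cL=(1+M)Y\N m$. All estimates below are uniform in $W$, $m$ and $n_0$. By \eqref{PNT}, partial summation and the decay of $w$,
\begin{equation}\label{B-trivial}
B(M,Y)\ll MY^{1/2}\cL^\eps .
\end{equation}

\begin{prop}\label{prop-B}
For all $M>0$ and $Y\ge1$ we have $B(M,Y)\ll M^{1/2}Y^{5/6}\cL^\eps$.
\end{prop}

\begin{proof}
For $M\le Y^{2/3}$ this follows from \eqref{B-trivial}. Suppose now that $M\ge Y^{2/3}$, and put $Q=Y/M$, so that $Q\le Y^{1/3}$. Write $B=B_1-B_2$, where $B_1$ is the sum over all $n\equiv n_0\bmod9$, and $B_2$ is the sum over those with $\delta(mn)=1$.

\smallskip
\emph{The sum $B_2$.} A primary $n$ satisfies $\delta(mn)=1$ exactly when $n=h_mc^3$ with $c$ primary. As $c^3\equiv1\bmod9$, the congruence on $n$ holds either for all $c$ or for none. There is a constant $c_w$ such that
\[
\sum_{c\equiv1\bmod3}w\Bigl(\frac{(\N c)^3}T\Bigr)=c_wT^{1/3}+O(1)\qquad(T>0).
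\]
Indeed, this follows from Poisson summation if $T\ge1$, and both sides are $O(1)$ if $T<1$. We take $T=M/\N h_m$ and evaluate the sum over primes by \eqref{PNT}. This gives
\begin{equation}\label{B2}
B_2(M,Y)=c_2M^{1/3}Y+O\bigl(Y+M^{1/3}Y^{1/2}\cL^\eps\bigr),
\end{equation}
where $c_2\ll1$ does not depend on $M$ or $Y$.

\smallskip
\emph{The sum $B_1$.} We apply Lemma \ref{lem-Poisson}. Each $\ell\ne0$ is uniquely a product $\ell=kt$, where $k$ is square-free and primary, and $t$ lies in the set $\mathcal T$ of elements $\pm\omega^i\lambda^jc^2$ with $c$ primary. Note that $\sum_{t\in\mathcal T}(\N t)^{-3/4}$ converges. Since $\overline{\chi_\vp(t)}=\chi_\vp(t^2)$, we find
\begin{equation}\label{B1-dual}
B_1(M,Y)=\frac M{Y^{1/2}}\sum_{\eta\in\cU}\sum_{t\in\mathcal T}\sums_kc_\eta(kt)H(Y;k,\eta mt^2,f_{kt}),
\end{equation}
where
\[
f_\ell(x)=x^{-1/2}W(x)\,\tilde w\Bigl(\frac{\N\ell}{Qx}\Bigr).
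\]
By \eqref{wtilde}, $f_\ell$ is a function in $\cW$ multiplied by a scalar of size $O_A((1+\N\ell/Q)^{-A})$.

We replace every $H$ in \eqref{B1-dual} by its main term from Theorem \ref{thm-GS}. The result is $MY^{1/3}\Phi(Q)$, where
\[
\Phi(Q)=\sum_{\eta\in\cU}\sum_{t\in\mathcal T}\sums_kc_\eta(kt)\rho(k,\eta mt^2)\int_1^2f_{kt}(x)x^{-1/6}dx .
\]
This quantity depends on $M$ and $Y$ only through $Q$, and
\begin{equation}\label{Phi}
\Phi(Q)\ll\sum_{\ell\ne0}(1+\N\ell/Q)^{-2}\ll Q .
\end{equation}

To bound the error made in the triple sum, put $R=QY^\eps$ with $\eps<1/6$, so that $R\le Y^{1/2}$. For $\N(kt)>R$ we estimate both $H$ and its main term trivially. These terms contribute
\[
\ll_AY\sum_{\N\ell>R}(Q/\N\ell)^A\ll YQ^AR^{1-A}\ll Q,
\]
if $A$ is large in terms of $\eps$. For the other terms we apply Theorem \ref{thm-GS}, for each $\eta$ and each $t$ with $\N t\le R$, with $R/\N t$ in place of $R$. After summing over $t$, they contribute $O(\cL^\eps((YQ)^{3/4}+Y^{2/3}Q))$. Since $Q\le Y^{1/3}$, we have $Y^{2/3}Q\le(YQ)^{3/4}$. Multiplying by $MY^{-1/2}$, we obtain
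\begin{equation}\label{B1}
B_1(M,Y)=MY^{1/3}\Phi(Q)+O(M^{1/4}Y\cL^\eps).
\end{equation}

\smallskip
\emph{Cancellation of the main terms.} Because $M\ge Y^{2/3}$, the error terms in \eqref{B2} and \eqref{B1} are all $O(M^{1/2}Y^{5/6}\cL^\eps)$. With $\Theta(Q)=Q^{-1/2}\Phi(Q)-c_2Q^{1/6}$, we have thus shown that
\begin{equation}\label{scaling}
\frac{B(M,Y)}{M^{1/2}Y^{5/6}}=\Theta\Bigl(\frac YM\Bigr)+O(\cL^\eps)\qquad\text{whenever }Y\ge1,\ M\ge Y^{2/3}.
\end{equation}
Here the function $\Theta$ depends on $w$, $W$, $m$ and $n_0$ only. If $Q\le1$, then $\Theta(Q)\ll1$ by \eqref{Phi}. If $Q>1$, we apply \eqref{scaling} to the pair $(M_0,Y_0)=(Q^2,Q^3)$, which has the same ratio $Q$ and satisfies $M_0=Y_0^{2/3}$. For this pair $M_0Y_0^{1/2}=M_0^{1/2}Y_0^{5/6}$, so the left side of \eqref{scaling} is $O((Q\N m)^\eps)$ by \eqref{B-trivial}. Hence $\Theta(Q)\ll(Q\N m)^\eps$. Inserting these bounds in \eqref{scaling} for the original pair $(M,Y)$ completes the proof.
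\end{proof}

\subsection{Proof of Theorem \ref{thm-sum}}

Let $S$ be the sum to be estimated. By reciprocity, $\chi_{ab^2}(\vp)=\chi_\vp(ab^2)$. When $ab$ is square-free, the condition $ab\ne1$ is equivalent to $\delta(ab^2)=0$, and we keep it in this form. With $d$ and $e$ primary, the indicator of the condition that $ab$ be square-free is
\[
\sum_{e\mid b}\ \sum_{\substack{(d,b)=1\\ ed^2\mid a}}\mu(e)\mu(d).
\]
Writing $a=ed^2n$, we get
\[
S=\sum_{e\mid b}\ \sum_{(d,b)=1}\mu(e)\mu(d)\,B\Bigl(\frac X{\N(ed^2)},Y\Bigr),
\]
where $B$ is formed with $m=ed^2b^2$ and $n_0\equiv b(ed^2)^{-1}\bmod9$. We use Proposition \ref{prop-B} if $\N d\le X^{1/2}$, and \eqref{B-trivial} otherwise. By the divisor bound,
\begin{align*}
S&\ll(XY\N b)^\eps\Bigl(\sum_{\N d\le X^{1/2}}\frac{X^{1/2}Y^{5/6}}{\N d}+\sum_{\N d>X^{1/2}}\frac{XY^{1/2}}{(\N d)^{2-\eps}}\Bigr)\\
&\ll X^{1/2}Y^{5/6}(XY\N b)^\eps .
\end{align*}
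This proves Theorem \ref{thm-sum}.\qed

\subsection{Proof of Theorem \ref{thm-main}}

Let $\phat$ be supported in $[-v,v]$, where $0<v<3/2$, and let $X$ be large. With Corollary \ref{cor-full} in mind, we allow any square-free primary $b$ with $\N b\le X$. Denote by $\langle\,\cdot\,\rangle_b$ the average over $a\in\sF(b)$ with weights $w(\N a/X)$. By Lemma \ref{lem-count}, the total weight is $\asymp\nu(b)X$. Put
\[
\cD_b(X;\phi)=\Bigl\langle\sum_\gamma\phi\Bigl(\frac{\gamma\log X}{2\pi}\Bigr)\Bigr\rangle_b,
\]
where the zeros are those of $L(s,\chi_{ab^2})$. Thus $\cD_1(X;\phi)=\cD(X;\phi,\sF_3')$. We average the formula of Lemma \ref{lem-EF}.

Consider first the terms with $j=1$ and $\fp\ne(\lambda)$. By a smooth partition of unity, the function $y^{-1/2}\phat(\log y/\log X)$ is, for $y\ge4$, a linear combination with bounded coefficients of $O(\log X)$ functions $Y^{-1/2}W(y/Y)$, where $W\in\cW$ and $1\le Y\le X^v$. Theorem \ref{thm-sum} and its complex conjugate therefore give
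\begin{equation}\label{primes}
\sum_\vp\re\langle\chi_{ab^2}(\vp)\rangle_b\,\frac{\log\N\vp}{(\N\vp)^{1/2}}\,\phat\Bigl(\frac{\log\N\vp}{\log X}\Bigr)\ll X^{v/3-1/2+\eps}.
\end{equation}
The exponent is negative for small $\eps$, since $v<3/2$.

By Lemma \ref{lem-count} with $q=\vp^2$, the terms with $j=2$ and $\fp\ne(\lambda)$ contribute $O(X^{-1/2+\eps})$. The remaining terms form an absolutely convergent series, and contribute $O(1)$. Moreover $\sum_aw(\N a/X)|\log(\N a/X)|\ll X$, so that $\langle\log\N a\rangle_b=\log X+O(1/\nu(b))$. We conclude that, uniformly for $\N b\le X$,
\begin{equation}\label{Db}
\cD_b(X;\phi)=\phat(0)\frac{\log(X\N b)}{\log X}+O\Bigl(\frac1{\nu(b)\log X}\Bigr).
\end{equation}
The case $b=1$ is Theorem \ref{thm-main}.\qed

\begin{rem}
Define $\alpha(\fp,j)=1$ if $\fp=(\lambda)$. For the other prime ideals, let $\alpha(\fp,j)=(1+1/\N\fp)^{-1}$ if $3\mid j$, and $\alpha(\fp,j)=0$ if $3\nmid j$. If we use \eqref{primes} for $j=1$ and Lemma \ref{lem-count} with $q=\vp^j$ for all $j\ge2$, we obtain the more precise formula
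\begin{multline}\label{lower-order}
\cD(X;\phi,\sF_3')=\frac{\phat(0)}{\log X}\Bigl\langle\log\frac{3\N a}{4\pi^2}\Bigr\rangle_1+\frac{I(X)}{\log X}\\
-\frac2{\log X}\sum_\fp\sum_{j\ge1}\frac{\alpha(\fp,j)\log\N\fp}{(\N\fp)^{j/2}}\,\phat\Bigl(\frac{j\log\N\fp}{\log X}\Bigr)+O\bigl(X^{v/3-1/2+\eps}\bigr).
\end{multline}
\end{rem}

\section{Proof of Theorem \ref{thm-GS}}\label{sec-GS}

In this section and the next, $h$ runs over primary elements. Our main tool is the following unconditional identity, which is proved in Section \ref{sec-formula}.

\begin{prop}\label{prop-formula}
There are functions $V_{\eta,h}:(0,\infty)\to\C$, depending only on $\eta\in\cU$ and on $h$ modulo $9$, such that for every square-free primary $r$,
\begin{equation}\label{formula}
\tg(r)=\sum_{\eta\in\cU}\chi_r(\eta)\sum_h\frac{\overline{g(r,h)}}{\N h}\,V_{\eta,h}\Bigl(\frac{\N h}{\sqrt{\N r}}\Bigr).
\end{equation}
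Each of these functions has the following properties, for all $t>0$.
\begin{enumerate}
\item[(i)] $V_{\eta,h}(t)\ll_At^{-A}$ for every $A\ge0$.
\item[(ii)] $V_{\eta,h}(t)=\int_{\R}J_{\eta,h}(\tau)t^{i\tau}d\tau$, where $J_{\eta,h}(\tau)\ll(1+|\tau|)^{-3}$.
\item[(iii)] $V_{\eta,h}(t)=\kappa_{\eta,h}t^{1/3}+O(t^{1/2})$ for a constant $\kappa_{\eta,h}$.
\end{enumerate}
\end{prop}

\subsection{A bilinear sum}

\begin{lem}\label{lem-bilinear}
For $R,Z\ge1$ and any complex numbers $\beta_h$ with $|\beta_h|\le1$,
\[
\sums_{\N k\le R}\Bigl|\sum_{\N h\le Z}\beta_h\frac{\overline{g(k,h)}}{\N h}\Bigr|\ll(RZ)^\eps\bigl(R+R^{1/2}Z^{1/2}+R^{5/6}Z^{1/3}\bigr).
\]
\end{lem}

\begin{proof}
Only the $h=ce^2$ described in \eqref{support} contribute. For these, Lemma \ref{lem-Gauss} gives
\[
g(k,ce^2)=\overline{\chi_c(e^2k)}\,g(1,c)g(k,e^2)=\overline{\chi_c(k/e)}\,g(1,c)g(k,e^2),
\]
and $|g(k,e^2)|=(\N e)^{3/2}$. Write $k=ek'$. The symbol $\chi_c(k')$ vanishes unless $(c,k')=1$, so the sum in the lemma is at most
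\[
\sums_{\N e\le R}\frac1{(\N e)^{1/2}}\ \sums_{\N k'\le R/\N e}\Bigl|\ \sums_{\substack{\N c\le Z/(\N e)^2\\ (c,e)=1}}\frac{\beta_{ce^2}\overline{\tg(c)}}{(\N c)^{1/2}}\,\chi_c(k')\Bigr| .
\]
For fixed $e$, the squares of the moduli of the coefficients have sum $O(\log2Z)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem-LS}, the last display is
\[
\ll(RZ)^\eps\sums_{\N e\le R}\frac{R^{1/2}}{\N e}\bigl(R+Z+(RZ)^{2/3}\bigr)^{1/2},
\]
and the lemma follows.
\end{proof}

\subsection{Separating the prime from the twist}

We now begin the proof of Theorem \ref{thm-GS}. The estimate is trivial for $Y\le2$, whatever the bounded numbers $\rho(k,m)$ are, so suppose that $Y>2$. Take $\eps<1/4$ and put
\[
Z=(YR)^{1/2}Y^\eps<Y .
\]
Let $k$ be square-free and primary with $\N k\le R$, and let $Y\le\N\vp\le2Y$. Then $\vp\nmid k$. So $\vp k$ is square-free, and parts (b) and (c) of Lemma \ref{lem-Gauss} give
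\[
\tg(\vp)\overline{\chi_\vp(k)}=\overline{\tg(k)}\,\tg(\vp k).
\]
We expand $\tg(\vp k)$ by \eqref{formula}. Property (i), with $A$ large in terms of $\eps$, shows that
\begin{equation}\label{tail}
\sum_{\N h>Z}\Bigl|V_{\eta,h}\Bigl(\frac{\N h}{\sqrt{y\N k}}\Bigr)\Bigr|\ll Y^{-1}\qquad(Y\le y\le2Y).
\end{equation}
As $|g(r,h)|\le\N h$, the terms with $\N h>Z$ contribute $O(1)$ to $H(Y;k,m,W_k)$. If $\N h\le Z$, then $\vp\nmid h$, and Lemma \ref{lem-Gauss}(a) with reciprocity gives
\[
\overline{g(\vp k,h)}=\chi_\vp(h)\,\overline{g(k,h)}.
\]
Therefore
\begin{multline*}
H(Y;k,m,W_k)=\overline{\tg(k)}\sum_{\eta\in\cU}\chi_k(\eta)\sum_{\N h\le Z}\frac{\overline{g(k,h)}}{\N h}\\
\times\sum_\vp\chi_\vp(\eta hm)U_{k,\eta,h}(\N\vp)\log\N\vp+O(1),
\end{multline*}
where
\[
U_{k,\eta,h}(y)=W_k\Bigl(\frac yY\Bigr)V_{\eta,h}\Bigl(\frac{\N h}{\sqrt{y\N k}}\Bigr).
\]
The sum over $\vp$ no longer contains a Gauss sum. By partial summation it equals
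\[
\delta(\eta hm)\int_Y^{2Y}U_{k,\eta,h}(y)\,dy-\int_Y^{2Y}\Delta(y,\eta hm)U_{k,\eta,h}'(y)\,dy .
\]
We write accordingly
\begin{equation}\label{split}
H(Y;k,m,W_k)=P_k-E_k+O(1).
\end{equation}

\subsection{Estimate of $E_k$}

By property (ii),
\[
U_{k,\eta,h}'(y)=\int_\R J_{\eta,h}(\tau)(\N h)^{i\tau}\,\frac d{dy}\Bigl[W_k\Bigl(\frac yY\Bigr)(y\N k)^{-i\tau/2}\Bigr]d\tau .
\]
The derivative on the right is $O((1+|\tau|)/Y)$ and does not depend on $h$. Hence
\[
|E_k|\ll\sum_{\eta\in\cU}\frac1Y\int_Y^{2Y}\!\!\int_\R(1+|\tau|)\Bigl|\sum_{\N h\le Z}\beta_h(\eta,y,\tau)\frac{\overline{g(k,h)}}{\N h}\Bigr|\,d\tau\,dy,
\]
where
\[
\beta_h(\eta,y,\tau)=J_{\eta,h}(\tau)(\N h)^{i\tau}\Delta(y,\eta hm)\ll\frac{Y^{1/2}(Y\N m)^\eps}{(1+|\tau|)^3}
\]
by \eqref{PNT}. These coefficients do not depend on $k$. We may thus sum over $k$ under the integrals and apply Lemma \ref{lem-bilinear}. This gives
\begin{equation}\label{E-bound}
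\begin{split}
\sums_{\N k\le R}|E_k|&\ll(Y\N m)^\eps\,Y^{1/2}\bigl(R+R^{1/2}Z^{1/2}+R^{5/6}Z^{1/3}\bigr)\\
&\ll(Y\N m)^\eps\bigl((YR)^{3/4}+Y^{2/3}R\bigr).
\end{split}
\end{equation}

\subsection{The main term}

A non-zero term of $P_k$ has $\delta(\eta hm)=1$, and has $h$ cube-free by \eqref{support}. So only the pair $(\eta,h)=(\eta_m,h_m)$ of \eqref{def-hm} can occur, and from now on $(\eta,h)$ denotes this pair. If $\N h>Z$ its term is absent, but by \eqref{tail} it can be added at a cost of $O(1)$. In all cases, then,
\[
P_k=\overline{\tg(k)}\chi_k(\eta)\frac{\overline{g(k,h)}}{\N h}\int_Y^{2Y}W_k\Bigl(\frac yY\Bigr)V_{\eta,h}\Bigl(\frac{\N h}{\sqrt{y\N k}}\Bigr)dy+O(1).
\]
Define
\[
\rho(k,m)=\kappa_{\eta,h}\,\overline{\tg(k)}\chi_k(\eta)\frac{\overline{g(k,h)}}{(\N h)^{2/3}(\N k)^{1/6}},
\]
which depends only on $k$ and $m$. Write $h=ce^2$ with $c$ and $e$ square-free, primary and coprime. Then $g(k,h)=0$ unless $e\mid k$. If $e\mid k$, then \eqref{size} and the inequalities $\N h\ge(\N e)^2$, $\N k\ge\N e$ show that
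\[
\rho(k,m)\ll(\N e)^{1/2}(\N h)^{-1/6}(\N k)^{-1/6}\le1 .
\]
Property (iii), which holds for all $t>0$, and \eqref{size} now give
\[
P_k-\rho(k,m)Y^{5/6}\int_1^2W_k(x)x^{-1/6}dx\ll1+\mathbf 1_{e\mid k}\,\frac{Y^{3/4}(\N e)^{1/2}}{(\N k)^{1/4}} .
\]
The element $e$ does not depend on $k$. The sum of the right side over $\N k\le R$ is therefore
\[
\ll R+Y^{3/4}(\N e)^{1/4}(R/\N e)^{3/4}\ll(YR)^{3/4}.
\]
Together with \eqref{split} and \eqref{E-bound}, this proves Theorem \ref{thm-GS}.\qed

\section{A short formula for cubic Gauss sums}\label{sec-formula}

It remains to prove Proposition \ref{prop-formula}. In this section $a$ and $b$ run over the nine primary residue classes modulo $9$. For primary $r$, define
\begin{align*}
\psi_a(r,s)&=\sum_{h\equiv a\bmod9}\frac{g(r,h)}{(\N h)^s}\qquad(\re s>2),\\
G(u)&=(2\pi)^{-2u}\,\Gamma(u+\tfrac13)\Gamma(u+\tfrac23)\,\zeta_K(3u+1),\\
\Psi_a(r,u)&=(1-3^{-3u-1})\,G(u)\,(\N r)^{u/2}\,\psi_a(r,1+u).
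\end{align*}
These series occur in the Fourier coefficients of Kubota's cubic Eisenstein series. We quote the following known properties.

\begin{prop}\label{prop-Kubota}
Let $r$ be primary.
\begin{enumerate}
\item[(a)] Each $\Psi_a(r,u)$ continues meromorphically to $\C$. It is holomorphic apart from at most simple poles at $u=\pm\frac13$, and away from these it is bounded in every vertical strip.
\item[(b)] There are polynomials $T_{a,b}(r,u)$ in $3^u$ and $3^{-u}$, depending on $r$ only modulo $9$, such that
\[
(1-3^{3u-1})\Psi_a(r,u)=\sum_bT_{a,b}(r,u)\Psi_b(r,-u).
\]
\item[(c)] There is an absolute constant $c_0\ne0$ such that, if $r$ is square-free,
\[
\res_{s=4/3}\ \sum_a\psi_a(r,s)=c_0\,\overline{\tg(r)}\,(\N r)^{-1/6}.
\]
\end{enumerate}
\end{prop}

Part (c) is Patterson's determination of the coefficients of the cubic theta function \cite[Theorems 8.1 and 9.1]{Pat}; see also \cite{HBP}. Parts (a) and (b) are the case $n=3$, $S=\{\infty,\lambda\}$ of the results in \cite[Section 5]{EP}, which rest on \cite{KP}. They are restated in \cite[Theorem 2.4 and Section 3]{BH}, and another treatment is given in \cite{BB}.

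For comparison with the functional equation \cite[(3.1)]{BH}, note that the cubes of the units of the completion $K_\lambda$ are the units congruent to $\pm1$ modulo $9$. Thus our nine classes represent the group $K_S^\times/K_S^{\times3}\mathcal O_S^\times$ which indexes the series there. The factor $\Gamma(3u)/\Gamma(u)$ becomes our gamma factor by the triplication formula, and the resulting powers of $3^u$ are absorbed in $T_{a,b}$. The matrix is given by \cite[(3.10)]{BH}. In that formula the factor $1-3^{-3u}$ clears the denominators of the local gamma factors. A primary $r$ enters it only through cubic Hilbert symbols at $\lambda$, and hence only through its class modulo $9$.

\begin{proof}[Proof of Proposition \ref{prop-formula}]
We use the contour integral of \cite{EP} and \cite[(3.3)]{BH}. Let $r$ be square-free and primary, and put
\[
\Psi(u)=\sum_a\Psi_a(r,u),\qquad\Omega(u)=u(u+\tfrac13)e^{u^2}.
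\]
By Proposition \ref{prop-Kubota}(a), the product $\Psi\Omega$ decays rapidly in vertical strips, and its only pole is at $u=\frac13$. By (c), the residue there is $c_1\overline{\tg(r)}$, where $c_1=\frac89G(\frac13)\Omega(\frac13)c_0\ne0$. The residue theorem, followed by the substitution $u\mapsto-u$ on the line $\re u=-2$, gives
\[
c_1\overline{\tg(r)}=\frac1{2\pi i}\int_{(2)}\bigl(\Psi(u)\Omega(u)-\Psi(-u)\Omega(-u)\bigr)du .
\]
Part (b), applied at $-u$, shows that
\[
\Psi(-u)=G(u)(\N r)^{u/2}\sum_b\Bigl(\sum_aT_{a,b}(r,-u)\Bigr)\psi_b(r,1+u).
\]
The Dirichlet series converge absolutely on $\re u=2$, so we may integrate term by term. We get
\begin{equation}\label{pre-formula}
\overline{\tg(r)}=\sum_h\frac{g(r,h)}{\N h}\,\frac1{2\pi i}\int_{(2)}F^{(r)}_h(u)\Bigl(\frac{\N h}{\sqrt{\N r}}\Bigr)^{-u}du,
\end{equation}
where, for $h\equiv b\bmod9$,
\[
F^{(r)}_h(u)=\frac{G(u)}{c_1}\Bigl((1-3^{-3u-1})\Omega(u)-\Omega(-u)\sum_aT_{a,b}(r,-u)\Bigr).
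\]

This function depends on $r$ and $h$ only modulo $9$. The pole of $\zeta_K(3u+1)$ at $u=0$ is cancelled by the zeros of $\Omega(\pm u)$. Hence $F_h^{(r)}$ is holomorphic in $\re u>-\frac23$, apart from at most a simple pole at $u=-\frac13$, and it decays rapidly in vertical strips. Expanding in the characters of the primary classes modulo $9$, we write
\[
F_h^{(r)}(u)=\sum_{\eta\in\cU}\overline{\chi_r(\eta)}\,F_{\eta,h}(u).
\]
The functions $F_{\eta,h}$ do not depend on $r$, and have the same analytic properties. Define $V_{\eta,h}$ by
\[
\overline{V_{\eta,h}(t)}=\frac1{2\pi i}\int_{(2)}F_{\eta,h}(u)t^{-u}du .
\]
Then \eqref{formula} is the complex conjugate of \eqref{pre-formula}. Moving the contour to $\re u=A$ gives (i), and moving it to $\re u=0$ gives (ii). Moving it to $\re u=-\frac12$, across the possible pole at $u=-\frac13$, gives (iii). There are only finitely many functions $V_{\eta,h}$, so the constants are uniform.
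\end{proof}

\section{Proportions of non-vanishing}\label{sec-nonvanishing}

Let $\mathcal N_b(X)$ be the number of $a\in\sF(b)$ with $\N a\le X$. Let $\mathcal N_b^0(X)$ be the number of those for which $L(\frac12,\chi_{ab^2})=0$. We apply Lemma \ref{lem-count} with $q=1$ and with weights which approximate the indicator function of $[0,1]$ from above and below. This shows that, as $X\to\infty$,
\begin{equation}\label{Nb}
\mathcal N_b(X)=(1+o(1))\,C\nu(b)X\qquad\text{uniformly for }\N b\le X.
\end{equation}

Fix $\theta>0$. Choose a smooth, even, real function $f$ with compact support in $(-\frac34,\frac34)$, such that $\int f=1$ and $\int f^2\le\frac23+\theta$. The function $\phi=(\widehat f\,)^2$ is even, non-negative and Schwartz, with $\phi(0)=1$. Its transform $\phat=f*f$ is supported in $(-\frac32,\frac32)$, and $\phat(0)\le\frac23+\theta$. Choose also $w$ with $w\ge1$ on $[0,1]$ and $\int_0^\infty w\le1+\theta$. Under GRH all $\gamma$ are real. So the sum over the zeros of each $L$-function is non-negative, and is at least $1$ if the central value vanishes. Thus
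\[
\mathcal N_b^0(X)\le\cD_b(X;\phi)\sum_{a\in\sF(b)}w\Bigl(\frac{\N a}X\Bigr).
\]
We insert \eqref{Db} and Lemma \ref{lem-count}. Since $\theta$ is arbitrary, we obtain
\begin{equation}\label{Nb0}
\mathcal N_b^0(X)\le\Bigl(\frac23\,\frac{\log(X\N b)}{\log X}+o(1)\Bigr)C\nu(b)X\qquad\text{uniformly for }\N b\le X.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor-thin}]
Take $b=1$ in \eqref{Nb} and \eqref{Nb0}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-full}]
We count the pairs $(a,b)$ with $a\in\sF(b)$ and $\N(ab)\le X$. Exchanging $a$ and $b$ preserves this set and replaces $\chi_{ab^2}$ by its conjugate, so it does not affect the vanishing of the central value. In each pair at least one of $\N a$, $\N b$ is at most $X^{1/2}$, and only $O(X)$ pairs satisfy both inequalities.

The series $\sum^*_b\nu(b)(\N b)^{-s}$ is $\zeta_K(s)$ times an Euler product which converges absolutely for $\re s>\frac12$ and is positive at $s=1$. Hence, for some $C'>0$,
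\begin{equation}\label{harmonic}
\sums_{\N b\le x}\frac{\nu(b)}{\N b}=C'\log x+O(1).
\end{equation}
By \eqref{Nb}, the total number of pairs is
\[
2\sums_{\N b\le X^{1/2}}\mathcal N_b\Bigl(\frac X{\N b}\Bigr)+O(X)=(CC'+o(1))X\log X .
\]
By \eqref{Nb} and \eqref{Nb0}, the number of pairs with $L(\frac12,\chi_{ab^2})\ne0$ is at least
\[
2CX\sums_{\N b\le X^{1/3}}\frac{\nu(b)}{\N b}\Bigl(1-\frac{2\log X}{3\log(X/\N b)}+o(1)\Bigr)-O(X).
\]
By \eqref{harmonic} and partial summation, the ratio of this lower bound to the total number tends to
\[
2\int_0^{1/3}\Bigl(1-\frac2{3(1-\beta)}\Bigr)d\beta=\frac23-\frac43\log\frac32 .\qedhere
\]
\end{proof}

\end{document}
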